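\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb R}
\newcommand{\NN}{\mathbb Z_{\ge0}}

\title{Nonnegative Cyclotomic Multiples and\\the Sides of a Regular Polygon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p$ be the smallest prime factor of an integer $N\ge2$. Tan and Zhang
showed that a nonzero multiple of $\Phi_N$ with nonnegative real
coefficients has support diameter at least $(p-1)N/p$, and they found all
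cases of equality. We give a short proof of the full theorem. The
coefficients are tested against the product of the equations of all sides
but one of a regular $p$-gon. The bound and its equality case follow
together, without any trigonometric identity, recurrence, or eigenvalue
computation.
\end{abstract}

\noindent\textit{2020 Mathematics Subject Classification.}
Primary 11C08; Secondary 42A05.

\smallskip
\noindent\textit{Key words and phrases.}
Cyclotomic polynomials, nonnegative coefficients, regular polygons,
diameter bounds.

\section{Introduction and main result}

A cyclotomic polynomial $\Phi_N$ with $N\ge2$ may have negative
coefficients, but some of its nonzero multiples have none. For example,
if $p$ is the smallest prime factor of $N$, then
\begin{equation}\label{eq:G}
 G_{N,p}(X)=\frac{X^N-1}{X^{N/p}-1}=\sum_{j=0}^{p-1}X^{jN/p}
\end{equation}
is divisible by $\Phi_N$, because a primitive $N$th root of unity is a
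zero of the numerator and not of the denominator. Steinberger
\cite{Steinberger} raised the question whether any other monic multiple
with nonnegative coefficients can have degree as small as this one.

Define the support and the support diameter of a nonzero polynomial
$F(X)=\sum_ac_aX^a$ by
\[
 \supp F=\{a:c_a\ne0\},\qquad D(F)=\max\supp F-\min\supp F.
\]
Tan and Zhang answered the question with the following result
\cite[Theorem~1.1]{TZ}. The purpose of this note is to simplify its proof.

\begin{theorem}[Tan--Zhang]\label{thm:main}
Let $p$ be the smallest prime factor of $N\ge2$. Every nonzero multiple
$F\in\R[X]$ of $\Phi_N$ with nonnegative coefficients satisfies
\begin{equation}\label{eq:main}
 D(F)\ge\frac{p-1}{p}N,
\end{equation}
and those attaining equality are exactly
\begin{equation}\label{eq:equality}
 F(X)=cX^bG_{N,p}(X),\qquad c>0,\quad b\in\NN.
\end{equation}
In particular, among the monic multiples of $\Phi_N$ with nonnegative
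coefficients, $G_{N,p}$ alone has the least degree.
\end{theorem}

Steinberger had settled the case $2/p>1/q_1+\cdots+1/q_s$, where
$q_1,\ldots,q_s$ are the other primes dividing $N$
\cite[Theorem~1]{Steinberger}. The general case has an application to
integer tilings. From it Tan and Zhang deduce the diameter bound of Coven
and Meyerowitz \cite{CM} under the tiling conditions (T1) and (T2), which
answers a question of \L aba and Zakharov \cite{LZ}; see
\cite[Corollary~1.2]{TZ}.

We keep the starting point of \cite{TZ}. Put $\zeta=e^{2\pi i/N}$. An
integer $k$ with $0<|k|<p$ shares no prime factor with $N$, so every
multiple $P$ of $\Phi_N$ satisfies
\begin{equation}\label{eq:zeros}
 P(\zeta^k)=0\qquad(0<|k|<p).
\end{equation}
From here, Tan and Zhang introduce the sine eigenvector of a tridiagonal
matrix and obtain \eqref{eq:main} by evaluating two quadratic forms. For
the equality case they derive a further polynomial identity from the sine
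recurrence, use it to locate the zeros of their test function, and apply
Fourier inversion. We replace these calculations by two observations
about the product of the equations of $p-1$ sides of the regular
$p$-gon. First, its zeros and its sign on the circle are visible, because
each side cuts off one arc. Second, its constant Fourier coefficient need
not be computed: testing against the known multiple $G_{N,p}$ shows that
it is zero.

The test function and the principle behind the second observation are
both known. Up to rotation and scaling, the product is the function used
in \cite{TZ}; see Remark~\ref{rem:unique}. It is also the extremal
polynomial of Babenko \cite{Babenko}. Kozma and Oravecz \cite{KO} recount
its history, and they construct it as the real part of a complex product,
finding its sign by following the argument of that product along the
circle. Related extremal problems give covering bounds for spherical
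designs \cite{FL,Yudin}. Evaluating an integral by a quadrature rule whose
nodes are zeros of the integrand is the classical way to prove separation
theorems for orthogonal polynomials \cite[Chapter~III]{Szego}; for
separation theorems on the circle, see \cite[Section~2.14]{Simon}.
Controlling a sign by multiplying factors of low degree is likewise
familiar from cyclic polytopes \cite{Gale}. Our contribution is to define
the test function through the sides of the polygon and to combine this
with the quadrature principle, so that the calculations disappear. No
result from these works is assumed below.

Section~\ref{sec:sides} constructs the product, and
Section~\ref{sec:cyclotomic} completes the proof of
Theorem~\ref{thm:main}. Section~\ref{sec:measures}, which is not needed
for the theorem, treats general positive measures and identifies the
product with the earlier test functions.

\section{A product over the sides of a polygon}\label{sec:sides}

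For an integer $r\ge2$, put $\omega=e^{2\pi i/r}$. We call
$1,\omega,\ldots,\omega^{r-1}$ the \emph{vertices}, and we write
\[
 \Gamma_r=\{e^{i\theta}:0\le\theta\le2\pi(r-1)/r\}
\]
for the closed arc running from the first vertex to the last.

\begin{lemma}[Product of sides]\label{lem:sides}
There is a Laurent polynomial $T(z)=\sum_{|k|<r}t_kz^k$ that vanishes at
the vertices and takes negative real values at all other points of
$\Gamma_r$.
\end{lemma}

\begin{proof}
Removing the vertices from $\Gamma_r$ leaves $r-1$ open arcs
$I_1,\ldots,I_{r-1}$. Let $L_j$ be a real affine function on the plane
that vanishes on the line through the two ends of $I_j$ and is negative
on $I_j$. The other arcs lie on the opposite side of this line, so $L_j$
is positive on them. Set
\[
 T=L_1L_2\cdots L_{r-1}.
\]
At each vertex some factor vanishes. On each $I_j$ one factor is negative
and the others are positive. Finally, $\bar z=z^{-1}$ on the unit circle,
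so there each $L_j$ is a linear combination of $z^{-1}$, $1$, and $z$.
Hence $T$ has the required form.
\end{proof}

\begin{remark}
One may take $L_j(e^{i\theta})=\cos(\pi/r)-\cos(\theta-(2j-1)\pi/r)$,
although no formula is needed. For $r=2$ the single line is the real
axis, and this choice gives $T(e^{i\theta})=-\sin\theta$.
\end{remark}

\section{Cyclotomic divisibility and the constant term}
\label{sec:cyclotomic}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $m=N/p$. The polynomials \eqref{eq:equality} satisfy the hypotheses
and have diameter $(p-1)m$. It is therefore enough to show that
$D(F)\le(p-1)m$ forces $F$ to be one of them. Since $\Phi_N(0)\ne0$, we
may divide by a power of $X$ and assume that
$F(X)=\sum_{a=0}^{(p-1)m}c_aX^a$.

Take $T$ from Lemma~\ref{lem:sides} with $r=p$, so that $\omega=\zeta^m$.
For $0\le a\le(p-1)m$ the point $\zeta^a$ lies on $\Gamma_p$, and
\begin{equation}\label{eq:sign}
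 T(\zeta^a)=0\quad\text{if }m\mid a,\qquad
 T(\zeta^a)<0\quad\text{if }m\nmid a.
\end{equation}
By \eqref{eq:zeros}, every multiple $P(X)=\sum_au_aX^a$ of $\Phi_N$
satisfies
\begin{equation}\label{eq:test}
 \sum_au_aT(\zeta^a)=\sum_{|k|<p}t_kP(\zeta^k)=t_0P(1).
\end{equation}
For $P=G_{N,p}$ this reads $0=pt_0$. For $P=F$ it therefore reads
$\sum_ac_aT(\zeta^a)=0$. As all $c_a\ge0$, \eqref{eq:sign} gives $c_a=0$
whenever $m\nmid a$.

Thus $F(X)=H(X^m)$ with $\deg H\le p-1$. By \eqref{eq:zeros}, $H$ vanishes
at the $p-1$ distinct points $\omega,\ldots,\omega^{p-1}$, so
$H(Y)=c(1+Y+\cdots+Y^{p-1})$. Hence $F=cG_{N,p}$, where $c=F(1)/p>0$.

The last assertion of the theorem follows because $\deg F\ge D(F)$, and
$G_{N,p}$ is the only monic polynomial of degree $(p-1)m$ in
\eqref{eq:equality}.
\end{proof}

\section{Positive measures and the extremal polynomial}
\label{sec:measures}

The refined diameter bounds in \cite[Sections~3 and~4]{TZ} rest on an arc
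bound for arbitrary positive measures \cite[Lemma~2.1]{TZ}. The argument
above proves that statement as well, so no generality has been lost.

\begin{proposition}[Arc bound]\label{prop:arc}
Let $r\ge2$, and let $\mu$ be a finite positive measure on $\Gamma_r$ with
$\int z^k\,d\mu=0$ for $1\le k<r$. Then $\mu$ is a scalar multiple of the
counting measure on the vertices. In particular, no closed arc shorter
than $\Gamma_r$ carries a nonzero finite positive measure with these
moments equal to zero.
\end{proposition}

\begin{proof}
By conjugation the moments with $-r<k<0$ vanish too, so
$\int T\,d\mu=t_0\,\mu(\Gamma_r)$. This applies in particular to the
counting measure on the vertices, whence $t_0=0$. Thus $\int T\,d\mu=0$,
and Lemma~\ref{lem:sides} confines $\mu$ to the vertices. The polynomial
$\sum_{j=0}^{r-1}\mu(\{\omega^j\})Y^j$ vanishes at
$\omega,\ldots,\omega^{r-1}$, so its coefficients are equal. A shorter arc
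can be rotated into $\Gamma_r\setminus\{\omega^{r-1}\}$, and the moments
remain zero under rotation. One vertex then has mass zero, and hence so
do all of them.
\end{proof}

\begin{remark}\label{rem:unique}
Let $U(z)=\sum_{|k|<r}u_kz^k$ be real on the unit circle, with $u_0=0$ and
$U\le0$ on $\Gamma_r$. Its values at the vertices add up to $ru_0=0$, so
they all vanish. The $r-2$ vertices interior to $\Gamma_r$ are then local
maxima along the circle, and hence multiple zeros. This prescribes $2r-2$
zeros of the polynomial $z^{r-1}U(z)$, whose degree is at most $2r-2$.
Since $T$ satisfies the same conditions, $U$ is a scalar multiple of $T$.
This is why the function $(\cos\theta+\cos(\pi/r))|Q(e^{i\theta})|^2$,
which Tan and Zhang build from their sine polynomial $Q$, and the extremal
polynomial in \cite{KO} for the frequencies $\pm1,\ldots,\pm(r-1)$ both
agree with $T$ up to a rotation and a real factor.
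\end{remark}

\begin{thebibliography}{99}

\bibitem{Babenko}
A.~G. Babenko, An extremal problem for polynomials,
\emph{Mat. Zametki} \textbf{35} (1984), no.~3, 349--356;
English translation, \emph{Math. Notes} \textbf{35} (1984), no.~3, 181--186.

\bibitem{CM}
E.~M. Coven and A.~Meyerowitz, Tiling the integers with translates of one
finite set, \emph{J. Algebra} \textbf{212} (1999), no.~1, 161--174.

\bibitem{FL}
G.~Fazekas and V.~I. Levenshtein, On upper bounds for code distance and
covering radius of designs in polynomial metric spaces,
\emph{J. Combin. Theory Ser. A} \textbf{70} (1995), 267--288.

\bibitem{Gale}
D.~Gale, Neighborly and cyclic polytopes, in \emph{Convexity},
Proc. Sympos. Pure Math., vol.~7, Amer. Math. Soc., Providence, RI, 1963,
225--232.

\bibitem{KO}
G.~Kozma and F.~Oravecz, On the gaps between zeros of trigonometric
polynomials, arXiv:math/0601021.

\bibitem{LZ}
I.~\L aba and D.~Zakharov, On the minimal period of integer tilings,
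\emph{Bull. London Math. Soc.} \textbf{57} (2025).

\bibitem{Simon}
B.~Simon, \emph{Szeg\H{o}'s Theorem and Its Descendants},
Princeton University Press, Princeton, NJ, 2011.

\bibitem{Steinberger}
J.~P. Steinberger, The lowest-degree polynomial with nonnegative
coefficients divisible by the $n$-th cyclotomic polynomial,
\emph{Electron. J. Combin.} \textbf{19} (2012), no.~4, Paper P1.

\bibitem{Szego}
G.~Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed.,
Amer. Math. Soc. Colloq. Publ., vol.~23, Amer. Math. Soc., Providence, RI,
1975.

\bibitem{TZ}
H.~Tan and Y.~Zhang, Sharp diameter bounds for nonnegative cyclotomic
multiples, arXiv:2609.07646 (2026).

\bibitem{Yudin}
V.~A. Yudin, Coverings of a sphere, and extremal properties of orthogonal
polynomials, \emph{Diskr. Mat.} \textbf{7} (1995), no.~3, 81--88;
English translation, \emph{Discrete Math. Appl.} \textbf{5} (1995), no.~4,
371--379.

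\end{thebibliography}

\end{document}
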